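# The mutation rule for maximal rigid objects from a single 3×3 diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buan, Marsh and Vatne proved that the maximal rigid objects of a Hom-finite 2-Calabi–Yau triangulated category form a cluster structure, loops allowed, provided the two middle terms of each exchange have no common summand. We give a short proof. One application of the 3×3 lemma yields two isomorphisms, and the Fomin–Zelevinsky rule follows by counting their summands.

## 1. The theorem and its history

Throughout, $\mathcal C$ is a Hom-finite Krull–Schmidt triangulated category over an arbitrary field. The Krull–Schmidt property is the standing convention of [BIRS] and is implicit in the definitions of [BMV]. We omit connecting morphisms from triangles, and write $[U:Y]$ for the multiplicity of an indecomposable $Y$ in $U$.

An object $T$ is *rigid* if $\operatorname{Ext}^1(T,T)=0$. It is *maximal rigid* if, in addition, rigidity of $T\oplus Y$ implies $Y\in\operatorname{add}T$.

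A collection $\mathscr T$ of basic objects has a *weak cluster structure* if the following hold for each $T=\bigoplus T_i\in\mathscr T$, with the $T_i$ indecomposable, and each $i$.

**(a)** Up to isomorphism, there is a unique indecomposable $T_i^*\not\cong T_i$ such that $\mu_iT:=(T/T_i)\oplus T_i^*$ belongs to $\mathscr T$.

**(b)** There are *exchange triangles*
$$T_i^*\to U_i\to T_i,\qquad T_i\to U_i'\to T_i^*,$$
whose first maps are minimal left, and whose second maps are minimal right, $\operatorname{add}(T/T_i)$-approximations.

Define the matrix $B_T=(b_{ij})$ by
$$b_{ij}=[U_i':T_j]-[U_i:T_j].$$
The collection has a *cluster structure* if also, for all $T$ and $k$:

**(c)** $U_k$ and $U_k'$ have no common nonzero summand.

**(d)** The matrix $B_{\mu_kT}=(b'_{ij})$ is the Fomin–Zelevinsky mutation of $B_T$ at $k$:
$$
b'_{ij}=\begin{cases}-b_{ij}&\text{if } i=k\text{ or }j=k,\\[2pt]
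b_{ij}+\tfrac12\bigl(|b_{ik}|\,b_{kj}+b_{ik}\,|b_{kj}|\bigr)&\text{otherwise.}\end{cases}\tag{FZ}
$$

**Theorem 1** (Buan–Marsh–Vatne [BMV, Theorem 1.1]). *Let $\mathcal C$ be 2-Calabi–Yau, and let $\mathscr T$ be the collection of its basic maximal rigid objects. If $\mathscr T$ satisfies (c), then it has a cluster structure.*

Properties (a) and (b) were already known ([IY], [BIRS, Theorem I.1.10(a)]), and [BMV] quotes them. The content of Theorem 1 is (d). We prove it in the following more general form.

**Theorem 2.** *Let $\mathscr T$ be any collection of basic rigid objects of $\mathcal C$ satisfying (a) and (b). If (c) holds for one pair $(T,k)$, then (d) holds for that pair.*

### Previous proofs

Buan, Iyama, Reiten and Scott proved the mutation rule in the absence of loops [BIRS, Theorems I.1.6 and I.1.10]. Palu [P] proved a generalised rule for quivers using derived equivalences. Grabowski and Pressland [GP] develop a general theory based on indices and coindices. Both [P] and [GP] assume an algebraic category with a cluster-tilting subcategory, so neither covers Theorem 1.

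The simplest earlier proof of Theorem 1 that I know is the one in [BMV], which extends the argument of [BIRS]. It first proves that $B_T$ is sign-skew-symmetric, and then separates three cases according to the sign of $b_{ik}$. In each nonzero case it builds two triangles from two octahedral diagrams and proves that they are approximation triangles. It then cancels an undetermined common summand to obtain the new exchange triangles.

### What is new

The contribution of this paper is the proof in Section 2. The earlier argument starts from the two old exchange triangles of $T_i$ and constructs redundant versions of the two new ones. We start from **one old and one new triangle**, chosen so that their middle terms involve neither $T_k$ nor $T_k^*$. A single 3×3 diagram then turns the remaining new triangle into the remaining old one, already in minimal form.

This removes the sign-skew-symmetry lemma, the three cases and the redundant exchange triangles. Quivers and loops play no role. The argument also uses neither the Calabi–Yau property nor maximality beyond (a) and (b), and it needs (c) only at the exchange being performed.

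Section 2 alone replaces the proof in [BMV], starting from the same input. For completeness, Appendix A proves that input over any field. Appendix B recovers the application in [BMV] to cluster tubes.

### Standard tools

We use three general facts. The first two also have duals.

**(F1)** Minimal left $\operatorname{add}D$-approximations exist, are unique up to isomorphism, and are compatible with finite direct sums. Every left $\operatorname{add}D$-approximation is isomorphic to the direct sum of the minimal one and a map $0\to V$ with $V\in\operatorname{add}D$.

**(F2)** Let $X\xrightarrow{f}U\to Y$ be a triangle with $U\in\operatorname{add}D$ and $\operatorname{Ext}^1(Y,D)=0$. Then $f$ is a left $\operatorname{add}D$-approximation, by the long exact sequence. If $Y$ has no nonzero summand in $\operatorname{add}D$, then $f$ is minimal, since the object $V$ of (F1) is a summand of $Y$.

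**(F3)** *Verdier's 3×3 lemma* [BBD, Proposition 1.1.11]. A commutative square in a triangulated category, with chosen triangles on its four sides, extends to a 3×3 diagram whose rows and columns are triangles. This is a standard consequence of the octahedral axiom.

## 2. Proof of Theorem 2

Put $M=T_k$, $N=T_k^*$ and $T'=\mu_kT$. The triangles
$$N\to A\to M,\qquad M\to A'\to N$$
are the exchange triangles both of $M$ in $T$ and of $N$ in $T'$, with their roles reversed. Hence $b'_{kj}=-b_{kj}$ for all $j$.

Fix $i\ne k$, put $X=T_i$, and write
$$T=R\oplus X\oplus M,\qquad T'=R\oplus X\oplus N.$$
By (c), $X$ is absent from at least one of $A$ and $A'$. Interchanging $T$ and $T'$ interchanges $A$ and $A'$. Since row $k$ changes sign, it also replaces the equations (FZ) for row $i$ by an equivalent system. So we may assume that $A\in\operatorname{add}R$.

**The four triangles.** By (b), every map $X\to M$ and every map $N\to X$ factors through $A\in\operatorname{add}R$. Thus the minimal left $\operatorname{add}R$-approximation $X\to L$ is also a left $\operatorname{add}(R\oplus M)$-approximation. Likewise, the minimal right $\operatorname{add}R$-approximation $P\to X$ is also a right $\operatorname{add}(R\oplus N)$-approximation. The exchange triangles of $X$ therefore have the form
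$$
\begin{array}{lll}
\text{in }T:&\quad X^*\to F\to X,&\quad X\to L\to X^*,\\[2pt]
\text{in }T':&\quad X'\to P\to X,&\quad X\to N^m\oplus W\to X',
\end{array}
$$
with $L,P,W\in\operatorname{add}R$ and $m\geq0$.

**The diagram.** Rotate the last three of these triangles to form the middle column, the left column and the top row below. The upper left square commutes because $\operatorname{Ext}^1(X',L)=0$. By (F3), the diagram can be completed by an object $Y$:
$$
\begin{array}{ccccc}
X'[-1]&\longrightarrow&X&\longrightarrow&N^m\oplus W\\
\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle u}\\
P[-1]&\overset{0}{\longrightarrow}&L&\longrightarrow&L\oplus P\\
\downarrow&&\downarrow&&\downarrow\\
X[-1]&\longrightarrow&X^*&\longrightarrow&Y.
\end{array}
$$

The bottom row gives a triangle $X^*\to Y\to X$, so $\operatorname{Ext}^1(Y,R)=0$. By (F2), $u$ is a left $\operatorname{add}R$-approximation. The minimal such approximation of $N^m\oplus W$ is $(N\to A)^m\oplus\mathrm{id}_W$, whose cone is $M^m$. By (F1), there is $V\in\operatorname{add}R$ with
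$$L\oplus P\cong A^m\oplus W\oplus V,\qquad Y\cong M^m\oplus V.\tag{1}$$
In particular $Y\in\operatorname{add}(R\oplus M)$. By (F2), $X^*\to Y$ is the minimal left $\operatorname{add}(R\oplus M)$-approximation. Hence $F\cong Y\cong M^m\oplus V$.

**The count.** The four triangles now give $b_{ik}=-m$ and $b'_{ik}=m$. For $j\neq k$, including $j=i$, the first isomorphism in (1) gives
$$b'_{ij}-b_{ij}=[W\oplus V:T_j]-[L\oplus P:T_j]=-m\,[A:T_j].$$
By (c), $[A:T_j]=\tfrac12(|b_{kj}|-b_{kj})$. Since $b_{ik}=-m\le 0$, we conclude that
$$b'_{ij}-b_{ij}=\tfrac12\bigl(|b_{ik}|\,b_{kj}+b_{ik}\,|b_{kj}|\bigr).$$
This is (FZ). ∎

Theorem 1 follows by applying Theorem 2 to every pair $(T,k)$.

**Remark.** The diagram is suggested by the reduction of Iyama and Yoshino [IY, §4]. The suspension of their reduction at $R$ is the cone of a left $\operatorname{add}R$-approximation, so it sends $X',N,X$ to $X,M,X^*$. The old triangle $X^*\to M^m\to X$ is thus the suspension of the new triangle $X'\to 0\to X$'s companion $X\to N^m\to X'$. The 3×3 diagram records the summands in $\operatorname{add}R$ that the reduction forgets. No result about reductions is used in the proof.

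## Appendix A. Properties (a) and (b)

The following result is known [IY], [BIRS], [ZZ1, Corollary 3.3]. The proof combines the approximation argument in [ZZ1, §2] with the observation of Dehy and Keller [DK] that the two terms of a minimal presentation of a rigid object have no common summand.

**Proposition.** *If $\mathcal C$ is 2-Calabi–Yau, its basic maximal rigid objects satisfy (a) and (b).*

*Proof.* **Step 1.** Let $D$ and $Y$ be rigid, and let $K\xrightarrow{d}D_0\xrightarrow{p}Y$ be a triangle with $p$ a right $\operatorname{add}D$-approximation. Every map $K\to Y$ factors through $d$, because $Y$ is rigid. Every map $D_0\to Y$ factors through $p$. Therefore
$$\text{every map }K\to Y\text{ equals }ptd\text{ for some }t\in\operatorname{End}(D_0).\tag{2}$$

Surjectivity of $\operatorname{Hom}(D,p)$ gives $\operatorname{Ext}^1(D,K)=0$, so $\operatorname{Ext}^1(K,D)=0$ by the Calabi–Yau property. By (2), $\operatorname{Hom}(K,p)$ is surjective, so $\operatorname{Ext}^1(K,K)$ embeds in $\operatorname{Ext}^1(K,D_0)=0$. Hence $D\oplus K$ is rigid.

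**Step 2.** Let $T=D\oplus M$ be basic maximal rigid, with $M$ indecomposable. Complete the minimal left $\operatorname{add}D$-approximation of $M$ to a triangle $M\to U'\to N$. By the dual of Step 1, $D\oplus N$ is rigid. The triangle does not split, since $M\notin\operatorname{add}D$. Thus $\operatorname{Ext}^1(N,M)\ne0$ and $N\notin\operatorname{add}T$.

We claim that every indecomposable $Y\notin\operatorname{add}T$ with $D\oplus Y$ rigid is isomorphic to $N$. Take a triangle $K\xrightarrow{d}T_0\xrightarrow{p}Y$ with $p$ a minimal right $\operatorname{add}T$-approximation. Then $d$ lies in the radical of $\mathcal C$, and $K\neq0$. By Step 1 and maximality, $K\in\operatorname{add}T$.

Since $\operatorname{Ext}^1(Y,D)=0$, every map $K\to D$ factors through $d$ and so is radical. Hence $K\cong M^r$ with $r\ge1$.

For any $g\colon K\to T_0$, (2) gives $pg=ptd$ for some $t\in\operatorname{End}(T_0)$. So $g=td+ds$ for some $s\in\operatorname{End}(K)$, and $g$ is radical. Hence $M$ is not a summand of $T_0$, that is, $T_0\in\operatorname{add}D$.

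By (F2) and (F1), $Y\cong N^r\oplus V$ for some $V$. As $Y$ is indecomposable and $N\ne0$, the claim follows.

**Step 3.** Applying the claim to an indecomposable summand of $N$ outside $\operatorname{add}T$ shows that $N$ is indecomposable. By the claim, a rigid object with summand $D$ lies in $\operatorname{add}(D\oplus M\oplus N)$. It cannot have both $M$ and $N$ as summands. So $D\oplus N$ is maximal rigid and (a) holds.

Interchanging $M$ and $N$ gives the other triangle in (b). The second maps of both triangles are minimal right approximations by the dual of (F2). ∎

## Appendix B. Cluster tubes and type B

Let $\mathcal T_n$ be the tube of rank $n\geq2$, and let $\mathcal C_n=D^b(\mathcal T_n)/\tau^{-1}[1]$. We use the same two background results as [BMV].

* The category $\mathcal C_n$ is Hom-finite, Krull–Schmidt, triangulated and 2-Calabi–Yau. Its indecomposables are those of $\mathcal T_n$, and the projection from $D^b(\mathcal T_n)$ is a triangle functor [K], [BKL].
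* In type $B_{n-1}$, cluster variables correspond to centrally symmetric pairs of diagonals of a $2n$-gon, a diameter counting as a pair. Seeds are determined by their clusters and correspond to centrally symmetric triangulations, with mutations given by flips. An initial seed with bipartite matrix and Cartan counterpart $B_{n-1}$ corresponds to the zigzag triangulation [FZ1], [FZ2].

**Corollary** ([BMV, §3]). *There is a bijection from the indecomposable rigid objects of $\mathcal C_n$ to the cluster variables of type $B_{n-1}$. It induces a bijection from basic maximal rigid objects $T$ to clusters, and $B_T$ is the matrix of the corresponding seed.*

*Proof.* Index the simple objects modulo $n$ so that $\tau S_i=S_{i-1}$. For integers $a<b$, let $\langle a,b\rangle$ be the uniserial object with factors $S_{a+1},\dots,S_{b-1}$, read from the socle. Thus $\langle a,a+1\rangle=0$ and $\langle a+n,b+n\rangle=\langle a,b\rangle$.

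For $X,Y\in\mathcal T_n$, the definition of the orbit category and Serre duality give
$$\operatorname{Ext}^1_{\mathcal C_n}(X,Y)\cong\operatorname{Hom}_{\mathcal T_n}(X,\tau Y)\oplus \operatorname{Hom}_{\mathcal T_n}(Y,\tau X)^{\vee},$$
where $\vee$ denotes the vector space dual. Comparing quotients with subobjects shows that $\operatorname{Hom}_{\mathcal T_n}(\langle a,b\rangle,\tau\langle c,d\rangle)\ne0$ exactly when $a<c<b<d$ after translating $(c,d)$ by a multiple of $n$.

Hence a nonzero $\langle a,b\rangle$ is rigid exactly when $b-a\le n$. Send it to the pair of diagonals $\{a,b\},\{a+n,b+n\}$, with vertices taken modulo $2n$. This is a bijection under which nonzero extensions correspond to crossings. So maximal rigid objects correspond to centrally symmetric triangulations, and exchanges to flips.

For $a<c<b<d$ there are triangles in $\mathcal C_n$ (compare [ZZ2])
$$\langle a,b\rangle\to\langle a,d\rangle\oplus\langle c,b\rangle\to\langle c,d\rangle,\tag{3}$$
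$$\langle c,d\rangle\to\langle a,c\rangle\oplus\langle b,d\rangle\to\langle a,b\rangle.\tag{4}$$
The first comes from the short exact sequence formed by the inclusions and projections. For the second, take the map $f\colon\langle a,b\rangle\to\tau\langle c,d\rangle$ with kernel $\langle a,c\rangle$ and cokernel $\tau\langle b,d\rangle$. Its cone is $(\ker f)[1]\oplus\operatorname{coker}f$, since $\mathcal T_n$ is hereditary. Rotating and using $\tau\cong[1]$ in $\mathcal C_n$ gives (4).

Every centrally symmetric triangulation contains a diameter, so there are two kinds of flip.

* A flip of a non-diameter takes place in a quadrilateral $a<c<b<d\le a+n$ and its opposite. Take triangles (3) and (4).
* A flip of a diameter exchanges $\langle a,a+n\rangle$ and $\langle c,c+n\rangle$, where $a<c<a+n$. Take (4) for the quadruples $a<c<a+n<c+n$ and $c<a+n<c+n<a+2n$. The middle terms are $\langle a,c\rangle^2$ and $\langle c,a+n\rangle^2$.

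In both cases the middle terms consist of sides of the quadrilateral, so these are the exchange triangles by (F2) and its dual. The two middle terms have no common summand, so Theorem 1 applies.

Finally, take the zigzag $T_1=\langle0,n\rangle$, $T_2=\langle0,n-1\rangle$, $T_3=\langle1,n-1\rangle$, $T_4=\langle1,n-2\rangle$, and so on up to $T_{n-1}$. By the triangles above, the nonzero entries of $B_T$ are $b_{12}=-2$ and $b_{i,i\pm1}=(-1)^i$ for $i\ge2$, whenever the indices are in range. This matrix is bipartite with Cartan counterpart $B_{n-1}$, so we take it as the initial matrix. Every seed is reached from the initial one by mutations, and (d) identifies the matrices at each step. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BIRS] A. B. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009), 1035–1079; arXiv:math/0701557. Theorem numbers are as cited in [BMV].

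[BKL] M. Barot, D. Kussin, H. Lenzing, *The Grothendieck group of a cluster category*, J. Pure Appl. Algebra 212 (2008), 33–46.

[BMV] A. B. Buan, R. J. Marsh, D. F. Vatne, *Cluster structures from 2-Calabi–Yau categories with loops*, Math. Z. 265 (2010), 951–970; arXiv:0810.3132.

[DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).

[FZ1] S. Fomin, A. Zelevinsky, *Y-systems and generalized associahedra*, Ann. of Math. 158 (2003), 977–1018.

[FZ2] S. Fomin, A. Zelevinsky, *Cluster algebras II: Finite type classification*, Invent. Math. 154 (2003), 63–121.

[GP] J. E. Grabowski, M. Pressland, *Cluster structures via representation theory: cluster ensembles, tropical duality, cluster characters and quantisation*, arXiv:2411.11633.

[IY] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008), 117–168.

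[K] B. Keller, *On triangulated orbit categories*, Doc. Math. 10 (2005), 551–581.

[P] Y. Palu, *Grothendieck group and generalized mutation rule for 2-Calabi–Yau triangulated categories*, J. Pure Appl. Algebra 213 (2009), 1438–1449; arXiv:0803.3907.

[ZZ1] Y. Zhou, B. Zhu, *Maximal rigid subcategories in 2-Calabi–Yau triangulated categories*, J. Algebra 348 (2011), 49–60; arXiv:1004.5475.

[ZZ2] Y. Zhou, B. Zhu, *Cluster algebras arising from cluster tubes*, J. London Math. Soc. 89 (2014), 703–723; arXiv:1008.3444.
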